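\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{The frequency threshold for stability in an inverse problem
for the acoustic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the refractive index $q$ in the equation
$(\Delta+k^2q)u=0$ from the Dirichlet-to-Neumann map at one frequency
$k$. The known stability estimate contains the factor $\exp(Ck^2)$.
Under the same assumptions we replace $k^2$ by $k^\gamma$, where
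$\gamma<2$ tends to $1$ as the smoothness of $q$ increases, and we
improve the logarithmic term. We also show that an error $\eps$ in the
data causes an error in $q$ bounded by a power of $k/\log(1/\eps)$.
The order $k$ in this bound cannot be lowered.
\end{abstract}

\section{Introduction}

This paper asks how accurate boundary measurements at a single large
frequency must be in order to determine the refractive index of a
medium. At a fixed frequency the inverse problem has a unique solution
\cite{SU}, and its stability is logarithmic \cite{A88} and no better
\cite{Ma}. Logarithmic estimates for acoustic scattering can be found in
\cite{HH,IN}. The role of the frequency $k$ is well understood for the
equation $(\Delta+k^2+V)u=0$, in which the unknown $V$ is a term of lower
order. The estimates of \cite{I11,INUW} for this equation improve as $k$
grows, with constants polynomial in $k$. See \cite{KUW} for instability
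results and \cite{LST} for recent work on low Fourier modes.

In the acoustic equation the unknown is multiplied by $k^2$, so it bends
the rays and may trap them. Here Nagayasu, Uhlmann and Wang \cite{NUW}
obtained an estimate with the constant $\exp(Ck^2)$. A partial data
estimate with the constant $\exp(Ck^{n+3})$ is given in \cite{GRZ}, and
non-trapping metrics at high fixed frequency are studied in \cite{CKSU}.
To our knowledge, the exponent $k^2$ has not been lowered for general
refractive indices.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with smooth
boundary, and let $k\ge1$. For real-valued $q_1,q_2$ consider
\begin{equation}\label{eq:eq}
(\Delta+k^2q_j)u=0\quad\mbox{in }\Omega,\qquad j=1,2 .
\end{equation}
We suppose that the Dirichlet problems for \eqref{eq:eq} are uniquely
solvable. The Dirichlet-to-Neumann map $\Lambda_j$ sends the boundary
value of a solution to its outer normal derivative, and
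$\norm{\cdot}_*$ is the norm of operators from $H^{1/2}(\partial\Omega)$
to $H^{-1/2}(\partial\Omega)$. Given $s>n/2+1$, $M>0$, a compact set
$\Omega'\subset\Omega$ and $0<\eps\le1/e$, we assume that
\begin{equation}\label{eq:hyp}
\norm{q_j}_{H^s(\Omega)}\le M,\qquad \supp(q_1-q_2)\subset\Omega',
\qquad\norm{\Lambda_1-\Lambda_2}_*\le\eps .
\end{equation}
Let $\tq$ be $q_1-q_2$ extended by zero. The estimate of \cite{NUW} reads
\begin{equation}\label{eq:NUW}
\norm{\tq}_{H^{-s}(\R^n)}\le\frac{C}{k^2}\exp(Ck^2)\,\eps
+C\Bigl(k^2+\log\frac1\eps\Bigr)^{-(2s-n)} .
\end{equation}
To state our results, put
\[
\sigma_*=s-\frac n2-1,\qquad
\theta_*=\frac{2\sigma_*}{5-\min\{\sigma_*,1\}},\qquad
\gamma_*=1+\frac1{1+\theta_*}.
\]
Thus $1<\gamma_*<2$, and $\gamma_*=1+2/(s+1-n/2)$ when $s\ge n/2+2$.

\begin{theorem}\label{thm1}
Assume \eqref{eq:hyp}. Let $\gamma>\gamma_*$ and $0<m<2s-n/2$. Then
\begin{align}
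\norm{\tq}_{H^{-s}(\R^n)}&\le C\exp(Ck^\gamma)\,\eps
+C\Bigl(k^\gamma+\log\frac1\eps\Bigr)^{-m},\label{eq:main1}\\
\norm{\tq}_{L^2(\R^n)}&\le C\exp(Ck^\gamma)\,\eps
+C\Bigl(k^\gamma+\log\frac1\eps\Bigr)^{-s},\label{eq:main2}
\end{align}
where $C$ depends only on $n,s,M,\Omega,\Omega',\gamma$ and $m$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{eq:hyp}, and let $0<\theta<\theta_*$. Then
\begin{equation}\label{eq:main3}
\norm{\tq}_{W^{1,\infty}(\R^n)}\le
C\Bigl(\frac{k}{\log(1/\eps)}\Bigr)^{\theta},
\end{equation}
where $C$ depends only on $n,s,M,\Omega,\Omega'$ and $\theta$.
\end{theorem}

\begin{proposition}\label{prop:lower}
For all $\Omega$, $s$ and $M$ there are smooth $q_1\ne q_2$, independent
of $k$, with $\norm{q_j}_{H^s(\Omega)}\le M$ and
$q_1-q_2\in C_0^\infty(\Omega)$, such that
$\norm{\Lambda_1-\Lambda_2}_*\le Ce^{-ck}$ for some $C,c>0$ and all
$k\ge1$.
\end{proposition}

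\begin{remark}

\smallskip\noindent{\rm 1.} Estimate \eqref{eq:NUW} says more than the a
priori bound only when $\log(1/\eps)$ is at least of order $k^2$, and it
follows from \eqref{eq:main1}. By Theorem~\ref{thm2}, accuracy $e^{-Ak}$
already determines $q$ up to an error $CA^{-\theta}$, uniformly in $k$.
No assumption is made on the sign of $q_j$, on the rays, or on the
distance to the Dirichlet spectrum. Frequencies $k_0\le k<1$ are covered
by replacing $(k,q_j)$ with $(1,k^2q_j)$.

\medskip\noindent{\rm 2.} For every $\gamma>1$ and every $s>n/2+1$,
estimate \eqref{eq:main3} gives
\[
\norm{\tq}_{W^{1,\infty}}\le C\exp(k^\gamma)\,\eps
+C\Bigl(k^\gamma+\log\frac1\eps\Bigr)^{-\theta(1-1/\gamma)} .
\]
By Proposition~\ref{prop:lower}, there is no estimate with the constant
$\exp(Ck^\gamma)$, $\gamma<1$, and a remainder that tends to zero as
$k\to\infty$. So the critical exponent is exactly $1$.

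\medskip\noindent{\rm 3.} We do not settle the endpoint. It is natural
to ask whether \eqref{eq:main2} holds with $\gamma=1$. In the range
$k\ll\log(1/\eps)\ll k^{\gamma_*}$ we only obtain the weaker remainder
\eqref{eq:main3}. Also, the examples in Proposition~\ref{prop:lower} are
negative. They are allowed by \eqref{eq:hyp}, but they give no lower
bound within the class of positive refractive indices.
\end{remark}

The power $k^2$ in \eqref{eq:NUW} comes from the complex geometrical
optics solutions of \cite{SU}, which treat $k^2q$ as a perturbation. We
use instead functions $F(x,y)$ that solve the first equation in $x$ and
the second in $y$. We construct them by H\"ormander's $L^2$ method
\cite{Ho}, with a convexified linear weight as in \cite{KSU}. The main
point is that very little convexity is needed along the diagonal,
because the contributions of $\nabla q_1(x)$ and $\nabla q_2(y)$ cancel
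there up to $\nabla\tq$.

The data define an almost invertible map $\Psi$ from solutions of the
first equation to solutions of the second. We prove a maximum principle
for $\Psi$, in the spirit of Berndtsson's subharmonicity theorem
\cite{Be}. At a large complex frequency it shows that $\Psi$ and its
approximate inverse amplify little. At a smaller one it shows that
$\Psi$ damps strongly near a point where $\nabla\tq$ is large. Hence
$\nabla\tq$ is small, and a Fourier argument like that of \cite{A88}
completes the proof. Local functionals that transfer solutions, bounded
by means of a coercive estimate, also appear in the preprint \cite{OA}
on the anisotropic Calder\'on problem with exact data at zero frequency.
No result of that paper is used here.

\section{Solutions in weighted spaces}

In this section we construct the solutions that replace the complex
geometrical optics solutions. We write $B(y,\rho)$ for open balls and
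$B_\rho=B(0,\rho)$. After a dilation we may assume that
$\overline\Omega\subset B_1$, and we put $B=B_9$. Extend $q_1$ to a real
function in $H^s(\R^n)$, and extend $q_2$ as $q_1-\tq$. Let
\[
V_j=k^2q_j,\qquad P_j=\Delta+V_j,\qquad
\HH_j=\{u\in L^2(B):P_ju=0\}.
\]
A norm without subscript is an $L^2$ norm. Fix a non-integer
$\sigma\in(0,\sigma_*)$ and a number $\alpha\in(1,2)$, and set
$\beta=\min\{\sigma,1\}$. The $q_j$ are bounded in $C^{1+\sigma}(\R^n)$,
so that, for some $M_1\ge1$,
\begin{equation}\label{eq:holder}
\norm{q_j}_{C^1}\le M_1,\qquad
|\nabla q_j(x)-\nabla q_j(y)|\le M_1|x-y|^\beta .
\end{equation}
Constants $C,c>0$ may depend on $n,s,M,\Omega,\Omega'$ and on the fixed
exponents, but not on $k$, $\eps$ or the parameters $\tau,\lambda,\ell$
below. We often use the standard interior estimate: if $(\Delta+V)u=f$
in $D=B(y,1/\tau)$ and $|V|\le\tau^2$, then
\begin{equation}\label{eq:int}
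|u(y)|+\tau^{-1}|\nabla u(y)|\le
C\tau^{n/2}\norm{u}_{L^2(D)}+C\tau^{-2}\norm{f}_{L^\infty(D)} .
\end{equation}

For $\tau,\lambda,\ell>0$ and $z\in\R^n$ put
\[
r=(\ell^2+|z|^2)^{1/2},\qquad R=R(z)=\lambda r^\alpha,\qquad
R_0=\lambda\ell^\alpha .
\]
We call $(\tau,\lambda,\ell)$ \emph{admissible} if
\[
\ell\le1,\qquad R_0\ge1,\qquad\lambda\le\delta\tau,\qquad
\norm{V_j}_{C^1}\le\delta\tau\lambda\ell^{\alpha-1}\quad(j=1,2).
\]
Here $\delta\le1/10$ is a small constant depending only on $n$ and
$\alpha$. It is fixed by the proofs in this section, in which $C$ and
$c$ are independent of $\delta$. All triples in this section are
admissible. For $|z|\le18$ we then have
\begin{equation}\label{eq:adm}
\tau r\ge\delta^{-1},\qquad 1\le R\le C\delta\tau r,\qquad
\norm{V_j}_{C^1}\le\min\{\delta\tau R/r,\ \delta^2\tau^2\}.
\end{equation}
Moreover $|\nabla^iR|\le CR/r^i$ for $i\le4$, and
$R''\ge\alpha(\alpha-1)Rr^{-2}I$. The letter $\nu$ always denotes a unit
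vector. We begin with a Carleman estimate of the usual kind.

\begin{lemma}\label{lem:carl}
Let $y\in B$, $z=x-y$ and $\phi(x)=\tau\nu\cdot z+R(z)$. Then
\begin{equation}\label{eq:carl}
\norm{e^\phi v}+\norm{e^\phi\nabla v}+\norm{e^\phi\Delta v}
\le C\tau^2\norm{e^\phi P_jv},\qquad v\in H^2_0(B).
\end{equation}
For each $f\in L^2(B)$ there is a solution of $P_jw=f$ in $B$ with
\begin{equation}\label{eq:solv}
\norm{e^{-\phi}w}\le C\tau^{-1}\norm{rR^{-1/2}e^{-\phi}f}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=e^{-\phi}P_je^\phi$, so that $A^*=e^\phi P_je^{-\phi}$. For real
$g\in C_0^\infty(B)$, integration by parts shows that
$\norm{A^*g}^2-\norm{Ag}^2$ equals
\[
\int 8\phi''(\nabla g,\nabla g)+\bigl(8\phi''(\nabla\phi,\nabla\phi)
-2\Delta^2\phi+4\nabla\phi\cdot\nabla V_j\bigr)g^2\,dx .
\]
By \eqref{eq:adm}, $|\nabla\phi-\tau\nu|\le C\delta\tau$, and the
coefficient of $g^2$ is at least $(c-C\delta)\tau^2R/r^2$. Hence
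$\tau\norm{r^{-1}R^{1/2}e^\phi v}\le C\norm{e^\phi P_jv}$. The
Hahn--Banach theorem gives \eqref{eq:solv}. The remaining terms in
\eqref{eq:carl} are bounded by writing $\Delta v=P_jv-V_jv$ and
integrating $e^{2\phi}|\nabla v|^2$ by parts.
\end{proof}

The triple $(t,\delta t,1)$ is admissible when $t$ is at least a fixed
multiple of $k$. It follows that
\begin{equation}\label{eq:crude}
\norm{v}_{H^2}\le e^{Ck}\norm{P_jv}\quad(v\in H_0^2(B)),\qquad
L^2(B)=\HH_j\oplus P_jH^2_0(B),
\end{equation}
the sum being orthogonal, and that $P_j$ has a linear right inverse on
$L^2(B)$ of norm at most $e^{Ck}$. The next lemma gives a solution which
has a peak relative to the weight.

\begin{lemma}\label{lem:peak}
Let $y_0\in B_1$ and $S=R-R_0$. There are a point $y_1$ with
$|y_1-y_0|\le\ell R_0^{-1/2}$ and $u\in\HH_1$ such that
\[
u(y_1)=1,\qquad\norm{e^{-\tau\nu\cdot(x-y_1)-2S(x-y_1)}u}\le C .
\]
\end{lemma}

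\begin{proof}
Put $d=\ell R_0^{-1/2}$ and $z=x-y_0$. Since $S$ is a concave function
of $|z|^2$ that vanishes at $0$,
\[
\frac{R|z|^2}{2r^2}\le S(z)\le\frac{|z|^2}{d^2},\qquad S(2z)\le4S(z).
\]
Since $S$ is convex in $z$, we also get $S\ge|z|/(4d)$ for $|z|\ge d$.
Choose a unit vector $\nu'\perp\nu$ and let $u_0=e^{\zeta\cdot z}$, where
$\zeta=\tau\nu+i(\tau^2+V_1(y_0))^{1/2}\nu'$. Then
\[
|P_1u_0|=|V_1-V_1(y_0)|\,e^{\tau\nu\cdot z}
\le\delta\tau Rr^{-1}|z|\,e^{\tau\nu\cdot z}.
\]
By \eqref{eq:solv} there is $w$ with $P_1w=P_1u_0$ and
\[
\norm{e^{-\tau\nu\cdot z-S}w}\le C\delta\norm{S^{1/2}e^{-S}}
\le C\delta d^{n/2}.
\]
For small $\delta$ there is therefore a point $y_1\in B(y_0,d)$ at which
$|w|\le|u_0|/2$. Let $u$ be $u_0-w$ divided by its value at $y_1$. Then
$\norm{e^{-\tau\nu\cdot(x-y_1)-S(x-y_0)}u}\le C$. Finally, convexity
gives $S(x-y_0)\le2S(x-y_1)+2S(y_1-y_0)\le2S(x-y_1)+2$.
\end{proof}

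We also need to pass from bounds in every direction to a radial bound.

\begin{lemma}\label{lem:radial}
Let $y\in B$ and $z=x-y$. If a linear functional $\mathcal L$ on $\HH_1$
satisfies $|\mathcal Lu|\le N\norm{e^{-\tau\nu\cdot z-R}u}$ for all $u$
and all $\nu$, then
\[
|\mathcal Lu|\le\tau^CN\norm{e^{-\tau|z|/2}u},\qquad u\in\HH_1 .
\]
\end{lemma}

\begin{proof}
For each $\nu$ write $\mathcal Lu=\int E_\nu u\,dx$ with
$\norm{e^{\tau\nu\cdot z+R}E_\nu}\le N$. By \eqref{eq:crude} there is a
unique $v_{\nu\nu'}\in H_0^2(B)$ with $P_1v_{\nu\nu'}=E_\nu-E_{\nu'}$,
and $v_{\nu\nu'}+v_{\nu'\nu''}=v_{\nu\nu''}$. Write
$[v]=|v|+|\nabla v|+|\Delta v|$. If $|\nu-\nu'|\le1/\tau$, the two
weights are comparable on $B$, and \eqref{eq:carl} gives
\begin{equation}\label{eq:near}
\norm{e^{\tau\nu\cdot z}[v_{\nu\nu'}]}\le C\tau^2N .
\end{equation}
Choose a fixed finite set of directions $\nu_1,\dots,\nu_J$ and a
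partition of unity $\chi_j$ on $\R^n$, with
$|\nabla^i\chi_j|\le C\tau^i$ for $i\le2$, such that $\chi_j$ is
supported in
\[
\Sigma_j=\{\nu_j\cdot z\ge|z|/2\}\cup\{|z|\le1/\tau\}.
\]
On $\Sigma_i\cap\Sigma_j$ we have $\tau\nu\cdot z\ge\tau|z|/2-2$ for all
$\nu$ on a shortest arc from $\nu_i$ to $\nu_j$. Divide this arc into at
most $C\tau$ pieces and add the estimates \eqref{eq:near}. We find that
$e^{\tau|z|/2}[v_{\nu_i\nu_j}]$ has norm at most $C\tau^3N$ in
$L^2(B\cap\Sigma_i\cap\Sigma_j)$. The function
\[
E=E_{\nu_i}-P_1\sum_j\chi_jv_{\nu_i\nu_j}
\]
does not depend on $i$, and it represents $\mathcal L$. Using the $i$th
formula on $\Sigma_i$, we obtain $\norm{e^{\tau|z|/2}E}\le\tau^CN$.
\end{proof}

We now turn to the two equations together. Let $U\subset B$ be a ball
with centre $y_0$, let $\Gamma\in\{0,2\}$, and put
$K=(1+(18\alpha)^2)/(\alpha(\alpha-1))$, so that $K\ge2$. On $B\times U$
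define, with $z=x-y$,
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\tau\nu\cdot z+(K+|y-y_0|^2)R(z)-\Gamma R_0|y-y_0|^2 .
\end{equation}
On the diagonal $\Phi$ is convex if $\Gamma=0$ and concave if
$\Gamma=2$. For small $\delta$,
\begin{equation}\label{eq:grad}
|\nabla_x\Phi-\tau\nu|+|\nabla_y\Phi+\tau\nu|\le C\delta\tau\le\tau/4 .
\end{equation}
On functions of $(x,y)$, the operator $P_1$ acts in $x$ and $P_2$ acts
in $y$.

\begin{proposition}\label{prop:pair}
Suppose that
\begin{equation}\label{eq:sign}
\nabla_x\Phi\cdot\bigl(\nabla V_1(x)-\nabla V_2(y)\bigr)
\ge\tau^2(12\Gamma R_0-\delta R)\quad\mbox{in }B\times U .
\end{equation}
If $h_1,h_2\in L^2(B\times U)$ and $P_2h_1=P_1h_2$ as distributions,
then there is $F\in L^2(B\times U)$ with $P_1F=h_1$, $P_2F=h_2$ and
\[
\norm{e^{-\Phi}F}\le C\tau^{-1}
\norm{e^{-\Phi}(r|h_1|+|h_1-h_2|)} .
\]
\end{proposition}

\begin{proof}
We may assume that all functions are real. Let $A_j=e^{-\Phi}P_je^\Phi$.
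Take $f_1\in C_0^\infty(B\times U)$ and $f_2\in C_0^\infty(U;L^2(B))$
with $A_1f_2=0$, and set
\[
u=A_1^*f_1+A_2^*f_2,\qquad g=f_1+f_2,\qquad Y=(g^2/r^2+f_2^2)^{1/2}.
\]
We first prove the a priori estimate
\begin{equation}\label{eq:apriori}
\mathcal Y:=\tau^2\int RY^2\le C\norm{u}^2 .
\end{equation}

\emph{Step 1: an identity.} Number the coordinates $(x,y)$ from $1$ to
$2n$, and let numerical subscripts on $\Phi$ denote derivatives. Put
$a_i=\partial_i+\Phi_i$, so that $a_i^*=-\partial_i+\Phi_i$ and
$[a_j,a_i^*]=2\Phi_{ij}$. A direct calculation gives
\[
[a_j^2,a_i^{*2}]=8a_j\Phi_{ij}a_i^*-4\Phi_{ijj}a_i^*-4a_j\Phi_{iij}
-8\Phi_{ij}^2+2\Phi_{iijj}.
\]
Since $A_1f_2=0$, we have
$\langle A_1^*f_1,A_2^*f_2\rangle=\langle[A_2,A_1^*]f_1,f_2\rangle$. The
potentials do not enter this commutator, and they contribute
$4\nabla\Phi\cdot\nabla V_j$ to $[A_j,A_j^*]$. Let $G_i=f_1$ for
$i\le n$ and $G_i=f_2$ for $i>n$. Let $X_i=a_i^*G_i$, and write
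$X=(X',X'')\in\R^n\times\R^n$. Then
\begin{equation}\label{eq:identity}
\norm u^2=\mathcal Z+\int\bigl(8\Phi''(X,X)+\mathcal E+4\mathcal V\bigr),
\end{equation}
where $\mathcal Z=\norm{A_1f_1}^2+\norm{A_2f_2}^2$ and
\begin{align*}
\mathcal E&=\sum_{i,j}\bigl(-8\Phi_{ijj}X_iG_j
+(2\Phi_{iijj}-8\Phi_{ij}^2)G_iG_j\bigr),\\
\mathcal V&=\nabla_x\Phi\cdot\nabla V_1(x)\,f_1^2
+\nabla_y\Phi\cdot\nabla V_2(y)\,f_2^2 .
\end{align*}
No $x$-derivative of $f_2$ occurs here or below.

\emph{Step 2: the terms of the identity.} Put
\[
|X|_r^2=r^{-2}|X'-X''|^2+|X''|^2,\qquad\mathcal X=\int R|X|_r^2 .
\]
At a given point, freeze $r$ and use the linear coordinates $(z/r,y)$.
In these coordinates the derivatives of $\Phi$ of orders $2$ to $4$ are
$O(R)$, and the vector $X$ has length $|X|_r$. The contravariant tensor
$G=\mathrm{diag}(G_i)$ has the blocks $gr^{-2}I$, $-f_2r^{-1}I$ and
$f_2I$, so it is $O(Y/r)$. Since
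\[
\mathcal E=-8\Phi'''(X,G)+2\Phi''''(G,G)
-8\,\mathrm{tr}(\Phi''G\Phi''G),
\]
it follows from \eqref{eq:adm} that
\begin{equation}\label{eq:E}
|\mathcal E|\le CR|X|_rY/r+CR^2Y^2/r^2
\le C\delta R(|X|_r^2+\tau^2Y^2).
\end{equation}

Next, with $\xi=|X'-X''|/r$, the choice of $K$ gives
\begin{align}
\Phi''(X,X)&\ge R\bigl(\alpha(\alpha-1)K\xi^2-36\alpha\xi|X''|
+2|X''|^2\bigr)-2\Gamma R_0|X''|^2\notag\\
&\ge R|X|_r^2-2\Gamma R_0|X''|^2 .\label{eq:hess}
\end{align}
Integrating by parts in $y$, we find
\begin{align}
\norm{X''}^2&=\int(2|\nabla_y\Phi|^2+\Delta_y\Phi+V_2)f_2^2
-\langle A_2f_2,f_2\rangle\notag\\
&\le3\tau^2\norm{f_2}^2+\tau^{-2}\mathcal Z .\label{eq:Xupper}
\end{align}

Let $b=\nabla_x\Phi+\nabla_y\Phi$, and note that $|b|\le CR$. We have
\begin{align*}
\mathcal V={}&\nabla_x\Phi\cdot\nabla V_1(x)\,(f_1^2-f_2^2)
+b\cdot\nabla V_2(y)\,f_2^2\\
&+\nabla_x\Phi\cdot(\nabla V_1(x)-\nabla V_2(y))\,f_2^2
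\end{align*}
and $|f_1^2-f_2^2|=|g(g-2f_2)|\le CrY^2$. Hence, by \eqref{eq:adm} and
\eqref{eq:sign},
\begin{equation}\label{eq:V}
\mathcal V\ge12\Gamma R_0\tau^2f_2^2-C\delta\tau^2RY^2 .
\end{equation}
Insert \eqref{eq:E}--\eqref{eq:V} into \eqref{eq:identity}. The terms
containing $\Gamma R_0\tau^2\norm{f_2}^2$ cancel, and
$R_0\le\delta\tau$. Thus
\begin{equation}\label{eq:lower}
\norm u^2\ge\mathcal Z+8\mathcal X
-C\delta(\mathcal X+\mathcal Y+\mathcal Z).
\end{equation}

\emph{Step 3: a bound for $\mathcal Y$.} Another integration by parts
gives
\[
\int R|X''|^2\ge\int\bigl(R|\nabla_y\Phi|^2
+\mathrm{div}_y(R\nabla_y\Phi)\bigr)f_2^2\ge\frac{\tau^2}2\int Rf_2^2 .
\]
To bound $g$, we use $A_1-A_1^*=4\nabla_x\Phi\cdot\nabla_x+2\Delta_x\Phi$
and the corresponding formula for $A_2$. They give
\[
\nabla_x\Phi\cdot(X'-X'')+b\cdot X''
=m_1g+(m_2-m_1)f_2-\tfrac14(A_1f_1+A_2f_2-u),
\]
where $m_1=|\nabla_x\Phi|^2+\frac12\Delta_x\Phi$ and
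$m_2=|\nabla_y\Phi|^2+\frac12\Delta_y\Phi$. Here $m_1\ge\tau^2/2$ and
$|m_2-m_1|\le C\tau R\le C\delta\tau^2r$. Therefore
\[
\tau^2|g|\le C\tau r|X|_r+C\delta\tau^2r|f_2|
+C(|A_1f_1|+|A_2f_2|+|u|).
\]
Multiply by $R^{1/2}/(\tau r)$, which is at most $C\delta$, and take
$L^2$ norms. Together with the bound for $f_2$, this yields
$\mathcal Y\le C\mathcal X+C\delta(\mathcal Z+\norm u^2)$. For small
$\delta$, this and \eqref{eq:lower} prove \eqref{eq:apriori}. By density,
\eqref{eq:apriori} remains true for $f_1\in L^2(U;H_0^2(B))$.

\emph{Step 4: duality.} Let $H_j=e^{-\Phi}h_j$, so that $A_2H_1=A_1H_2$,
and let $\varphi_1,\varphi_2\in C_0^\infty(B\times U)$. For each $y$,
take the orthogonal decomposition
\[
\varphi_2=f_2+A_1^*w,\qquad A_1f_2=0,\qquad w(\cdot,y)\in H_0^2(B).
\]
The form $\langle A_1^*w,A_1^*w'\rangle_{L^2(B)}$ is coercive on
$H^2_0(B)$ by \eqref{eq:crude}, and it depends smoothly on $y$. Hence
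$w\in C_0^\infty(U;H_0^2(B))$ and $f_2\in C_0^\infty(U;L^2(B))$. Put
$f_1=\varphi_1+A_2^*w$. Since $A_1^*$ and $A_2^*$ commute,
$A_1^*\varphi_1+A_2^*\varphi_2=A_1^*f_1+A_2^*f_2$. Since
$\langle H_2,A_1^*w\rangle=\langle H_1,A_2^*w\rangle$,
\[
\langle H_1,\varphi_1\rangle+\langle H_2,\varphi_2\rangle
=\langle H_1,g\rangle+\langle H_2-H_1,f_2\rangle .
\]
By \eqref{eq:apriori} and $R\ge1$, the modulus of this is at most
\[
C\tau^{-1}\bigl\lVert r|H_1|+|H_1-H_2|\bigr\rVert\,
\norm{A_1^*\varphi_1+A_2^*\varphi_2}.
\]
The Hahn--Banach theorem now provides $e^{-\Phi}F$.
\end{proof}

\section{Transfer of solutions}

The goal of this section is a first bound for
\[
\eta=\norm{\nabla\tq}_{L^\infty}.
\]
From now on $\delta$ is fixed. The data enter only through
Alessandrini's identity \cite{A88}, which states that
$\int(V_2-V_1)u_1u_2\,dx=\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle$ for
solutions $u_j\in H^1(\Omega)$ of \eqref{eq:eq}. It implies
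\begin{equation}\label{eq:ales}
\Bigl|\int(V_1-V_2)u_1u_2\,dx\Bigr|
\le C\eps\norm{u_1}_{H^1(\Omega)}\norm{u_2}_{H^1(\Omega)} .
\end{equation}

\begin{lemma}\label{lem:transfer}
There are linear maps $\Psi:\HH_1\to\HH_2$ and $\Psi':\HH_2\to\HH_1$,
of norm at most $e^{Ck}$, with the following properties. First,
\begin{equation}\label{eq:inverse}
\norm{\Psi'\Psi u-u}\le e^{Ck}\eps\norm u .
\end{equation}
Second, if $t\ge Ck$ and $\eps\le e^{-Ct}$, then
\begin{equation}\label{eq:outside}
|\Psi u(y)-u(y)|\le e^{-t}\norm u,\qquad 4\le|y|\le6,
\end{equation}
and the same holds for $\Psi'$.
\end{lemma}

\begin{proof}
For $u\in\HH_1$, use \eqref{eq:crude} to write $(V_1-V_2)u=h+P_2v$ with
$h\in\HH_2$ and $v\in H_0^2(B)$. Then $\norm v\le e^{Ck}\norm u$. By
\eqref{eq:ales} and Caccioppoli's inequality,
\[
\norm h^2=\int(V_1-V_2)u\overline h\,dx\le Ck^2\eps\norm u\norm h .
\]
Apply the right inverse of $P_2$ to get $w$ with $P_2w=h$ and
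$\norm w\le e^{Ck}\eps\norm u$. Then $\Psi u:=u+v+w$ belongs to $\HH_2$.
Define $\Psi'$ by interchanging the indices, and let $h',v',w'$ be the
functions associated with $\Psi u$. Then $\Psi'\Psi u-u=v+v'+w+w'$ lies
in $\HH_1$, so
\[
P_1(v+v')=-h-h'-(V_1-V_2)w .
\]
The right-hand side, $w$ and $w'$ have norms at most
$e^{Ck}\eps\norm u$. Thus \eqref{eq:inverse} follows from
\eqref{eq:crude}.

Next apply \eqref{eq:carl} to $v$, with $y=0$ and the triple
$(4t,4\delta t,1)$. We have $\phi\le6t$ on $B_1$, and $\phi\ge8t$ where
$\nu\cdot x\ge2$. Hence
\[
\norm v_{L^2(B\cap\{\nu\cdot x\ge2\})}
\le Ct^4(e^{-2t}+e^{Ct}\eps)\norm u .
\]
Finitely many such half-spaces cover $B\setminus B_3$. In that region
$P_1(\Psi u-u)=0$, so \eqref{eq:int} gives \eqref{eq:outside}.
\end{proof}

Proposition~\ref{prop:pair} yields a maximum principle for $\Psi$.

\begin{lemma}\label{lem:max}
Let $(\tau,\lambda,\ell)$ be admissible, let $U=B(y_0,4\rho)\subset B$
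with $\rho\ge10/\tau$, and suppose that the weight \eqref{eq:Phi}
satisfies \eqref{eq:sign}. Put
\[
N(y)=\sup\bigl\{|\Psi u(y)|:u\in\HH_1,\
\norm{e^{-\Phi(\cdot,y)}u}\le1\bigr\}.
\]
Then
\[
\sup_{|y-y_0|\le\rho}N(y)\le\tau^C\sup_{2\rho\le|y-y_0|\le3\rho}N(y).
\]
\end{lemma}

\begin{proof}
Denote the last supremum by $N_*$. Write $\Psi u(y)=\int E(x,y)u(x)\,dx$
with $E(\cdot,y)\in\HH_1$. By interior Schauder estimates,
$y\mapsto E(\cdot,y)$ is a $C^2$ map into $L^2(B)$, and $P_2E=0$. Let
$\chi(y)$ equal $1$ for $|y-y_0|\le2\rho+1/\tau$ and $0$ for
$|y-y_0|\ge3\rho-1/\tau$, with $|\nabla^i\chi|\le C\tau^i$ for $i\le2$.
By \eqref{eq:grad}, $\Phi$ changes by at most $2$ when $y$ moves by
$1/\tau$. So \eqref{eq:int} gives, for $w\in\HH_1$ and
$y\in\supp\nabla\chi$,
\begin{equation}\label{eq:edge}
|\Psi w(y)|+|\nabla\Psi w(y)|\le C\tau N_*\norm{e^{-\Phi(\cdot,y)}w}.
\end{equation}

Let $|y_1-y_0|\le\rho$ and $\norm{e^{-\Phi(\cdot,y_1)}u}\le1$. Let $g$
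equal $\overline{\Psi u}$ on $B(y_1,1/\tau)$ and $0$ elsewhere.
Proposition~\ref{prop:pair} gives $F$ with $P_1F=0$, $P_2F=u(x)g(y)$ and
$\norm{e^{-\Phi}F}\le C\norm g$. Then
\[
\norm g^2=\iint\chi E\,P_2F\,dx\,dy
=\iint(E\Delta\chi+2\nabla\chi\cdot\nabla_yE)\,F\,dx\,dy .
\]
For almost every $y$ we may apply \eqref{eq:edge} to $w=F(\cdot,y)$.
This shows that $\norm g\le C\tau^3N_*$. Finally,
$|\Psi u(y_1)|\le C\tau^{n/2}\norm g$ by \eqref{eq:int}.
\end{proof}

We now use the maximum principle twice, with two different values of the
large parameter.

\begin{proposition}\label{prop:eta}
If $0<\theta<\theta_*$, then
\begin{equation}\label{eq:eta}
\eta\le C\Bigl(\frac{k}{\log(1/\eps)}\Bigr)^\theta
+Ck^{-\theta/(1+\theta)} .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\eta>0$. Take $\sigma$ close to $\sigma_*$ and
$\alpha$ close to $1$, so that the number $\theta'$ defined by
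\[
\frac1{\theta'}=\frac{\alpha-\beta}{2\beta}+\frac2\sigma
\]
is larger than $\theta$. Choose $y_0\in B_1$ with
$|\nabla\tq(y_0)|=\eta$, and let $\nu_0=\nabla\tq(y_0)/\eta$. Since
$\nabla\tq$ is bounded in $C^\sigma$, interpolation gives
$|\nabla\tq(y)-\nabla\tq(y_0)|\le C\eta^{1-\beta/\sigma}|y-y_0|^\beta$.
Hence, with $\rho=c\eta^{1/\sigma}\le1/5$,
\begin{equation}\label{eq:ball}
\nu_0\cdot\nabla\tq\ge\eta/2\quad\mbox{in }B(y_0,5\rho).
\end{equation}
Put $C_1=4M_1/\delta$, and define $\ell\le1$, $\tau$, $L$ and $\mu$ by
\[
C_1\ell^\beta=\frac\eta{96},\qquad
\delta\tau^2=C_1k^2\ell^{\beta-\alpha},\qquad
L=\frac{C_2\tau}{\rho^2},\qquad\mu=\frac{k^2\eta}L .
\]
The large constant $C_2$ will be chosen in Step 3, and until then the
constants $C$ do not depend on it. Note that $\tau\ge k$ and that $L$ is
a constant multiple of $k\eta^{-1/\theta'}$. We shall show that, for a
suitable $C_3$, the two inequalities
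\begin{equation}\label{eq:absurd}
\mu\ge\log L,\qquad\eps\le e^{-C_3L}
\end{equation}
cannot both hold. This proves \eqref{eq:eta}. Indeed, if $\eta$ exceeds
a large multiple of $k^{-\theta/(1+\theta)}$, then $\mu$ exceeds a large
multiple of a positive power of $k$, while $\log L\le C(1+\log k)$. So
the first inequality holds, and therefore
$\log(1/\eps)\le Ck\eta^{-1/\theta'}\le Ck\eta^{-1/\theta}$.

Suppose, then, that \eqref{eq:absurd} holds.

\emph{Step 1: $\Psi$ and $\Psi'$ amplify by at most $e^{C\mu}$.} We
claim that
\begin{equation}\label{eq:local}
|\Psi u(y)|\le e^{C\mu}\norm{e^{-L|x-y|/2}u},\qquad
u\in\HH_1,\quad|y|\le2,
\end{equation}
and similarly for $\Psi'$. Use the triple $(L,\lambda',\ell)$, where
$\lambda'=384C_1k^2\ell^{\beta-\alpha}/(\delta L)$, and denote the
corresponding function $R$ by $R'$. Then $R'(0)=4\mu/\delta$, and the
triple is admissible if $C_2$ is large. Take the weight \eqref{eq:Phi}
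with this triple, $U=B_8$, $\Gamma=0$ and any $\nu$. By
\eqref{eq:holder},
\[
|\nabla V_1(x)-\nabla V_2(y)|\le M_1k^2r^\beta+k^2\eta\le\delta LR'/2 .
\]
As $|\nabla_x\Phi|\le2L$, condition \eqref{eq:sign} holds. We have
$\Phi(y,y)\le C\mu$ and $|\Phi|\le CL$. So \eqref{eq:int} and
\eqref{eq:outside}, with $t$ a large multiple of $L$, show that
$N(y)\le L^Ce^{C\mu}$ for $4\le|y|\le6$, provided $C_3$ is large.
Lemma~\ref{lem:max} gives a bound of the same form for $|y|\le2$. Since
$\Phi\ge L\nu\cdot z+R'$ and $\nu$ is arbitrary, Lemma~\ref{lem:radial}
applies. It yields \eqref{eq:local}, because $L\le e^\mu$. The argument
is symmetric in $q_1$ and $q_2$.

\emph{Step 2: $\Psi$ damps near $y_0$.} Now use the triple
$(\tau,\delta\tau,\ell)$. For it,
\[
R_0=\frac{k^2\eta}{96\tau},\qquad R_0\rho^2=\frac{C_2\mu}{96}\ge1,\qquad
R\ge\frac{C_1k^2r^\beta}\tau .
\]
Hence it is admissible, $\ell R_0^{-1/2}\le\rho$, and
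$\tau\rho\ge R_0\rho/\delta\ge10$. Let $y_1$ and $u$ be given by
Lemma~\ref{lem:peak} with $\nu=\nu_0$. Take the weight \eqref{eq:Phi}
with $U=B(y_1,4\rho)$, $\Gamma=2$ and $\nu=\nu_0$. Since
$U\subset B(y_0,5\rho)$, we get from \eqref{eq:holder}, \eqref{eq:grad}
and \eqref{eq:ball} that
\[
\nabla_x\Phi\cdot(\nabla V_1(x)-\nabla V_2(y))
\ge\frac{\tau k^2\eta}4-2\tau M_1k^2r^\beta
\ge24\tau^2R_0-\delta\tau^2R .
\]
This is \eqref{eq:sign}. On the diagonal
$\Phi(y,y)=(K-|y-y_1|^2)R_0$, and in general
$\Phi(x,y)\le\Phi(y,y)+2\tau|x-y|$. Since $2\tau\le L/2$ and
$U\subset B_2$, estimate \eqref{eq:local} gives
$N(y)\le\exp(C\mu+(K-4\rho^2)R_0)$ for $2\rho\le|y-y_1|\le3\rho$. By
Lemma~\ref{lem:max}, a bound of the same form holds for
$|y-y_1|\le\rho$. Moreover, Lemma~\ref{lem:peak} and \eqref{eq:grad} give
\[
\norm{e^{-\Phi(\cdot,y)}u}\le C\exp(2\tau|y-y_1|-KR_0).
\]
Consequently,
\begin{equation}\label{eq:damp}
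|\Psi u(y)|\le\exp\bigl(C\mu-4R_0\rho^2+2\tau|y-y_1|\bigr),\qquad
|y-y_1|\le\rho .
\end{equation}
We also have $\norm u+\norm{\Psi u}\le e^{C\tau}$.

\emph{Step 3: the contradiction.} Apply \eqref{eq:local} for $\Psi'$ to
the function $\Psi u$ at $y_1$. Use \eqref{eq:damp} in $B(y_1,\rho)$,
and use $L\rho\ge C_2\tau$ outside this ball. Since
$\mu\le96R_0\le C\tau$, we obtain
\[
|\Psi'\Psi u(y_1)|\le e^{(C-C_2/24)\mu}+e^{(C-C_2/2)\tau}.
\]
Fix $C_2$ so large that the right-hand side is at most $1/2$. On the
other hand, $u(y_1)=1$, and \eqref{eq:inverse} and \eqref{eq:int} give
$|\Psi'\Psi u(y_1)-1|\le e^{C\tau}\eps\le1/4$ if $C_3$ is large. This is
a contradiction.
\end{proof}

\section{Proof of stability estimates}

We now deduce the results stated in the introduction. First we extend
\eqref{eq:ales} to functions of two points.

\begin{proposition}\label{prop:two}
If $F\in L^2(B\times B_8)$ and $P_1F=P_2F=0$, then
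\[
\Bigl|\int\tq(y)F(y,y)\,dy\Bigr|\le Ck^n\eps\norm F .
\]
\end{proposition}

\begin{proof}
Take the singular value decomposition $F=\sum_is_iu_i(x)v_i(y)$ with
$0<s_i\le\norm F$. The families $u_i$ and $v_i$ are orthonormal, and they
solve $P_1u_i=0$ in $B$ and $P_2v_i=0$ in $B_8$. By \eqref{eq:int} and
Bessel's inequality, $\sum_i\norm{u_i}_{H^1(\Omega)}^2\le Ck^{n+2}$, and
likewise for $v_i$. The series converges locally uniformly by elliptic
regularity. Apply \eqref{eq:ales} to each term, sum, and divide by $k^2$.
\end{proof}

Once $\eta$ is small, we can nearly prescribe $F$ on the diagonal.

\begin{lemma}\label{lem:test}
Let $\gamma>\gamma_*$ and $\log(1/\eps)\ge k^\gamma$. There are constants
$c_0,C_0>0$ with the following property. If $\tau\ge C_0k^\gamma$ and
$h\in L^2(\R^n)$ has Fourier transform supported in $\{|p|\le\tau\}$,
then there is a solution of $P_1F=P_2F=0$ in $B\times B_8$ such that
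$\norm F\le e^{C\tau}\norm h$ and
\[
\norm{F(y,y)-h(y)}_{L^2(B_3)}\le\tau^{-c_0}\norm h,\qquad
\norm F_{L^2(T)}\le C\tau^{-n/2}\norm h ,
\]
where $T=\{(x,y)\in B\times B_8:|x-y|\le20/\tau\}$.
\end{lemma}

\begin{proof}
Choose $\theta<\theta_*$ with $\gamma_1:=1+1/(1+\theta)<\gamma$.
Proposition~\ref{prop:eta} gives $k^2\eta\le Ck^{\gamma_1}$. Since
$\gamma_*>2/(1+\min\{\sigma_*,1\})$, we can take $\sigma$ so that
$1+\beta>2/\gamma$. Let
\[
\lambda=\delta\tau,\qquad\ell=\lambda^{-1/\alpha},\qquad
\omega=\tau\ell,\qquad\kappa=k^2(\ell^\beta+\eta)/\tau .
\]
Then $R=(r/\ell)^\alpha$, $1\le\omega\le C\tau^{1-1/\alpha}$ and
$\kappa\le C\tau^{2/\gamma-1-\beta/\alpha}+C\tau^{\gamma_1/\gamma-1}$.
If $\alpha$ is close enough to $1$, there is therefore $c_0>0$ such that
\begin{equation}\label{eq:kappa}
\kappa\,\omega^{(n+1)/2}\le C\tau^{-2c_0}.
\end{equation}
We have $\norm{V_j}_{C^1}\le C\kappa\tau/\ell$ and
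$|\nabla V_1(x)-\nabla V_2(y)|\le C\kappa\tau R$. So for large $C_0$ the
triple $(\tau,\lambda,\ell)$ is admissible, and \eqref{eq:sign} holds
with $U=B_8$, $\Gamma=0$ and any $\nu$.

Since $n\ge3$, we can choose orthonormal vectors $\nu_p,\nu_p'\perp p$,
measurable in $p$, with $\nu_p$ in the plane of the first two
coordinates. Put
\[
\zeta(p)=\tau\nu_p+i\Bigl(\frac p2
+\sqrt{\tau^2-|p|^2/4}\;\nu_p'\Bigr),\qquad
F_0=\frac1{(2\pi)^n}\int\widehat h(p)\,e^{ip\cdot y+\zeta(p)\cdot z}\,dp .
\]
Both $\zeta$ and $ip-\zeta$ are null vectors. Thus $F_0$ is harmonic in
$x$ and in $y$, and $F_0(y,y)=h(y)$. By Plancherel's theorem for fixed
$z$, we have $\norm{F_0}_{L^2(T)}\le C\tau^{-n/2}\norm h$.

Suppose first that $|\nu_p-\nu|\le1/\omega$ for some $\nu$, wherever
$\widehat h(p)\ne0$. Since $|z|/\ell\le R$, Plancherel's theorem gives
\[
\norm{F_0(y+z,y)}_{L^2(dy)}\le e^{\tau\nu\cdot z+R}\norm h .
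\]
Apply Proposition~\ref{prop:pair} to $h_1=P_1F_0=V_1(x)F_0$ and
$h_2=P_2F_0=V_2(y)F_0$. As $\norm\tq_{L^\infty}\le2\eta$, we have
$r|h_1|+|h_1-h_2|\le Ck^2(r+\eta)|F_0|$. Also
$\Phi\ge\tau\nu\cdot z+2R$. We obtain $F_1$ with $P_jF_1=P_jF_0$ and
\[
\norm{e^{-\Phi}F_1}\le\frac{Ck^2}\tau
\norm{(r+\eta)e^{-R}}_{L^2(dz)}\norm h\le C\kappa\ell^{n/2}\norm h .
\]
Here $|\Phi|\le C\tau$ everywhere and $|\Phi|\le C$ on $T$. A general $h$
is an orthogonal sum of at most $C\omega$ functions of this special kind.
Adding their corrections, we get $F_1$ with $P_jF_1=P_jF_0$,
$\norm{F_1}\le e^{C\tau}\norm h$ and, by \eqref{eq:kappa},
\[
\norm{F_1}_{L^2(T)}\le C\tau^{-2c_0-n/2}\norm h .
\]

Let $F=F_0-F_1$. Apply \eqref{eq:int} in $x$ to $P_1F_1=V_1F_0$, and
use the mean value property of $F_0$. Since $k^2/\tau^2\le\kappa$,
\[
\norm{F_1(y,y)}_{L^2(B_3)}\le C\tau^{n/2}
\bigl(\norm{F_1}_{L^2(T)}+\kappa\norm{F_0}_{L^2(T)}\bigr)
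\le C\tau^{-2c_0}\norm h .
\]
This proves the lemma if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $A$ be a large constant. If $\log(1/\eps)\le Ak^\gamma$, then
$\exp(Ak^\gamma)\eps\ge1$, and both estimates follow from
\eqref{eq:hyp}. So let $\log(1/\eps)\ge Ak^\gamma$. It is enough to bound
the two norms by $C(\log(1/\eps))^{-m}$ and $C(\log(1/\eps))^{-s}$,
respectively.

Fix $\gamma'\in(\gamma_*,\gamma)$, and use Lemma~\ref{lem:test} with
$\gamma'$ in place of $\gamma$. For $\tau\ge C_0k^{\gamma'}$, let $h$ be
the part of $\tq$ with frequencies $|p|\le\tau$. It is real, and
$\norm{\tq-h}\le C\tau^{-s}$. Put $Q(\tau)=\norm h$, and let $F$ be given
by the lemma. Take $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_1$, and let $\psi(y)=\chi(y)(F(y,y)-h(y))$. Since
$\norm h^2=\int\tq h\,dy$, Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:Q}
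Q(\tau)^2\le e^{C\tau}\eps\,Q(\tau)+\Bigl|\int\tq\psi\,dy\Bigr|,\qquad
\norm\psi\le\tau^{-c_0}Q(\tau).
\end{equation}
Hence $\norm\tq\le e^{C\tau}\eps+\tau^{-c_0}\norm\tq+C\tau^{-s}$. For
large $C_0$ the middle term can be absorbed. Taking $\tau$ to be a small
multiple of $\log(1/\eps)$, we obtain \eqref{eq:main2}.

For \eqref{eq:main1} we need to know that $\psi$ has little content at
frequencies well above $\tau$. Take $\sigma<\sigma_*$ with
$s+1+\sigma>m$. We claim that $\psi=\psi^\flat+\psi^\sharp$, where, for
every integer $j\ge0$,
\begin{equation}\label{eq:split}
\norm{\psi^\flat}_{H^j}\le C_j\tau^j\norm h,\qquad
\norm{\psi^\sharp}\le C\tau^{-1-\sigma}\norm h .
\end{equation}
The function $F$ solves $(\Delta_{x,y}+W)F=0$ with $W=V_1(x)+V_2(y)$. Let
$W^\flat$ be a smooth frequency cutoff of $W$ at scale $\tau$. Then
$|W-W^\flat|\le Ck^2\tau^{-1-\sigma}$ and
$|\nabla^jW^\flat|\le C_jk^2\tau^j$. Cover $B_2$ by balls $B(y_i,1/\tau)$
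whose centres are $c/\tau$-separated. Let $D_i\subset\R^{2n}$ be the ball
of radius $3/\tau$ about $(y_i,y_i)$, and let $t_i=\sup_{D_i}|F|$. By the
interior estimate in $\R^{2n}$,
\[
\sum_it_i^2\le C\tau^{2n}\norm F_{L^2(T)}^2\le C\tau^n\norm h^2 .
\]
Since $k/\tau$ is small, we can solve
$(\Delta+W^\flat)F_i^\sharp=(W^\flat-W)F$ in $D_i$ with zero boundary
values, and $|F_i^\sharp|\le C\tau^{-1-\sigma}t_i$. The difference
$F-F_i^\sharp$ solves the homogeneous equation with potential $W^\flat$.
Its derivatives of order $j$ are therefore at most $C_j\tau^jt_i$ in the
concentric ball of radius $2/\tau$. Restrict to the diagonal, and sum
with a partition of unity at scale $1/\tau$. Including the term
$-\chi h$ in $\psi^\flat$, we obtain \eqref{eq:split}.

Let $a>0$. By \eqref{eq:split} with $j$ large, the part of $\psi$ with
frequencies above $\tau^{1+a}$ has norm at most
$C\tau^{-1-\sigma}\norm h$. So \eqref{eq:Q} yields
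\[
Q(\tau)\le e^{C\tau}\eps+\tau^{-c_0}Q(\tau^{1+a})+C\tau^{-s-1-\sigma}.
\]
Iterate this $J$ times, where $Jc_0\ge2s$, and put $\Theta=(1+a)^J$.
Since $Q\le C$ and $s+1+\sigma<2s$, we find
\[
\norm\tq_{H^{-s}}\le Q(\tau)+C\tau^{-2s}
\le\exp(C\tau^\Theta)\,\eps+C\tau^{-s-1-\sigma}.
\]
As $J$ does not depend on $a$, we can choose $a$ so small that
$\Theta\gamma'\le\gamma$ and $\Theta m\le s+1+\sigma$. Then take
$\tau^\Theta$ to be a small multiple of $\log(1/\eps)$. This choice is
allowed if $A$ is large, and it gives \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\gamma=1+1/(1+\theta)$, so that $\gamma>\gamma_*$, and let $A$ be a
large constant. If $\log(1/\eps)\le Ak^\gamma$, the last term in
\eqref{eq:eta} is bounded by a constant times the preceding one. As
$\norm\tq_{L^\infty}\le2\eta$, estimate \eqref{eq:main3} follows. If
$\log(1/\eps)\ge Ak^\gamma$, then \eqref{eq:main2} gives
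$\norm\tq\le C(\log(1/\eps))^{-s}$. Since $s-\theta>n/2+1$, Sobolev
embedding and interpolation yield
\[
\norm\tq_{W^{1,\infty}}\le C\norm\tq_{H^{s-\theta}}
\le C\norm\tq^{\theta/s}\le C(\log(1/\eps))^{-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use Agmon's decay estimate \cite{Ag}. Let
$0\le\varphi\in C_0^\infty(\Omega)$ with $\varphi\ne0$, and put $q_1=-a$
and $q_2=-a(1+\varphi)$, where $a>0$ is so small that
$\norm{q_j}_{H^s(\Omega)}\le M$. For every $k$, the solution $u$ of
\eqref{eq:eq} with boundary value $f$ exists, is unique, and minimizes
$\int|\nabla u|^2+k^2|q_j||u|^2$. Hence $\norm u\le C\norm f_{H^{1/2}}$.

Choose real $\chi,\psi\in C_0^\infty(\Omega)$ such that $\psi=c>0$ on
$\supp\varphi$, $|\nabla\psi|^2\le a/2$, and $\chi=1$ near $\supp\psi$.
With $w=\chi e^{k\psi}$, testing the equation against $w^2\overline u$
gives
\[
\int|\nabla(wu)|^2+k^2|q_j||wu|^2=\int|\nabla w|^2|u|^2
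\le\frac{ak^2}2\norm{wu}^2+C\norm u^2 .
\]
Thus $\norm u_{L^2(\supp\varphi)}\le Ck^{-1}e^{-ck}\norm f_{H^{1/2}}$.
Alessandrini's identity now shows that
$\norm{\Lambda_1-\Lambda_2}_*\le Ce^{-2ck}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions
of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{A88} G. Alessandrini, Stable determination of conductivity by
boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{Be} B. Berndtsson, Subharmonicity properties of the Bergman
kernel and some other functions associated to pseudoconvex domains,
\emph{Ann. Inst. Fourier} 56 (2006), 1633--1662.

\bibitem{CKSU} M. Ceki\'c, K. Krupchyk, S. K. Sahoo and G. Uhlmann, The
anisotropic Calder\'on problem for Riemannian metrics at high fixed
frequency, arXiv:2610.01280.

\bibitem{GRZ} M. \'A. Garc\'{\i}a-Ferrero, A. R\"uland and W. Zato\'n,
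Runge approximation and stability improvement for a partial data
Calder\'on problem for the acoustic Helmholtz equation, arXiv:2101.04089.

\bibitem{HH} P. H\"ahner and T. Hohage, New stability estimates for the
inverse acoustic inhomogeneous medium problem and applications,
\emph{SIAM J. Math. Anal.} 33 (2001), 670--685.

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for
the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{IN} M. I. Isaev and R. G. Novikov, New global stability
estimates for monochromatic inverse acoustic scattering, \emph{SIAM J.
Math. Anal.} 45 (2013), 1495--1504.

\bibitem{I11} V. Isakov, Increasing stability for the Schr\"odinger
potential from the Dirichlet-to-Neumann map, \emph{Discrete Contin. Dyn.
Syst. Ser. S} 4 (2011), 631--640.

\bibitem{INUW} V. Isakov, S. Nagayasu, G. Uhlmann and J.-N. Wang,
Increasing stability of the inverse boundary value problem for the
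Schr\"odinger equation, arXiv:1302.0940.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on
problem with partial data, \emph{Ann. of Math.} 165 (2007), 567--591.

\bibitem{KUW} P.-Z. Kow, G. Uhlmann and J.-N. Wang, Optimality of
increasing stability for an inverse boundary value problem,
arXiv:2102.11532.

\bibitem{LST} T. Liimatainen, M. Salo and W. Trad, Improved stability of
low Fourier modes in inverse problems for potentials, arXiv:2608.20673.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem
for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001),
1435--1444.

\bibitem{NUW} S. Nagayasu, G. Uhlmann and J.-N. Wang, Increasing
stability in an inverse problem for the acoustic equation, \emph{Inverse
Problems} 29 (2013), 025012; arXiv:1110.5145.

\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on
problem from one boundary patch, preprint, September 2026,
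\texttt{github.com/openai/math}.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for
an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987),
153--169.

\end{thebibliography}

\end{document}
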